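\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\dz}{\operatorname{dz}}
\newcommand{\inter}{\operatorname{int}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Exactness of the OZF test under phase uncertainty]{The O'Shea--Zames--Falb stability test is exact under arbitrarily small phase uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carrasco conjectured that the O'Shea--Zames--Falb (OZF) test is necessary for absolute stability with slope-restricted nonlinearities, and Kharitenko recently found a counterexample.
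We prove that the conjecture becomes true once stability has to survive an arbitrarily small uncertainty in the phase of the return difference, the gain being left free.
This holds for one scalar, static, time-invariant nonlinearity, in discrete and in continuous time, and even if the nonlinearity is a known saturation or $\tanh$.
We obtain an exact formula for the resulting phase margin.
We also show that in discrete time it is NP-hard to decide whether an OZF multiplier exists, and to approximate the certified or the true maximal slope within any constant factor.
\end{abstract}

\maketitle

\section{Introduction}

The absolute stability problem asks when a linear plant $G$ in feedback with a static nonlinearity $\phi$ is stable for every $\phi$ with $\phi(0)=0$ and
\begin{align}
\label{eq:slope}
0\leq\frac{\phi(v_1)-\phi(v_2)}{v_1-v_2}\leq\kappa\quad\text{for all }v_1\neq v_2\,.
\end{align}
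For more than fifty years the strongest known answer was the multiplier test of O'Shea, Zames and Falb \cite{oshea,zf,wb}. It contains the circle, Popov and off-axis circle criteria as special or limiting cases; see the survey \cite{survey}.
Carrasco conjectured that the test is also necessary \cite{survey,wang}.
Converse theorems have been obtained by enlarging the class of nonlinearities: to dynamic operators by Khong and Su \cite{khongsu}, to relations on signals by Su, Seiler, Carrasco and Khong \cite{su}, and, in discrete time, to gradient maps in arbitrarily high dimension by Kharitenko and Scherer \cite{ks}.
For the scalar static class itself, Kharitenko \cite{kh} disproved the conjecture with a discrete-time plant of order two.
This leaves open which property of the scalar loop the OZF test does decide.

Here we answer this question.
The test involves only the phase of the return difference $H=1-\kappa G$, and it tolerates small errors in that phase. We show that no other stability test with these two features can be better:
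\begin{quote}
\emph{An OZF multiplier exists if and only if there is $\varepsilon>0$ such that the loop remains absolutely stable whenever $H$ is multiplied by a stable rational filter $W$ with $|\arg W|\leq\varepsilon$ at all frequencies.}
\end{quote}
For monotone nonlinearities, $W$ is simply a filter in series with the plant.
If there is no multiplier, we construct $W$ together with an exact periodic solution, and the nonlinearity can be prescribed in advance.
Hence every stable loop that the OZF test misses, including the one in \cite{kh}, has zero phase margin in this sense.
The gain of $W$ is not restricted, and it cannot be kept close to one at all frequencies (Remark~\ref{rem:gain}).
The situation resembles that of the $D$-scaling bound for the structured singular value, which is conservative but becomes exact under arbitrarily slow time variation \cite{pt}.

A second question, raised for OZF multipliers in \cite{survey} and for full-block multipliers in \cite{kh}, is whether these tests can be carried out efficiently.
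In discrete time, searches over FIR multipliers are complete as their length grows \cite{fir}.
We show that no complete search runs in polynomial time unless $\mathrm{P}=\mathrm{NP}$, and that the same holds for every stronger test.

Both results use one mechanism. A dual certificate for the OZF test is read as a waveform with a highest peak, and the nonlinearity responds to this peak with a short pulse.
The duality step is standard \cite{jonsson,zhang,ks}.
Related earlier results are the maximality of the OZF class among passivity multipliers \cite{ms}, the converse theorems in \cite{khongkao}, where the uncertainty is a whole class defined by an integral quadratic constraint, and the periodic solutions that Seiler and Carrasco \cite{sc} obtain from a phase condition at a single frequency.
The new step is to turn an arbitrary dual certificate into a trajectory of a causal, finite-dimensional, scalar loop.

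\section{Notation and Definitions}

\subsection{Notation}
We treat discrete time ($\TT=\Z$, $\Omega=\R/2\pi\Z$) and continuous time ($\TT=\Omega=\R$) together. Integrals over $\Z$ are sums.
The compact frequency set $\Ob$ is $\Omega$ in discrete time and $\R\cup\{\infty\}$ in continuous time.
Transfer functions are scalar, proper and real-rational unless stated otherwise.
We write $G(\omega)$ for the frequency response, $\norm{G}_2$ for its norm in $L^2(\Omega)$, and $G(\infty)$ for the feedthrough term.

The harmonics of a period $T\in\TT$ form the set $\Omega_T=(2\pi/T)\Z\subseteq\Omega$.
For a $T$-periodic signal $b$, the coefficient $b_\omega$ is the mean of $b(t)e^{-i\omega t}$, the norm $\norm{b}_2$ is the root mean square, and $Gb$ is the periodic signal with coefficients $G(\omega)b_\omega$.
For $0\leq\theta<\pi/2$ we use the convex sector
\[
S_\theta=\{re^{i\alpha}\mid r>0,\ |\alpha|\leq\theta\}\,.
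\]

\subsection{OZF stability test}
Let $0<\kappa<\infty$, let $G$ be stable, and put $H=1-\kappa G$. We always assume $H(\infty)>0$, so that the loop
\begin{align}
\label{eq:loop}
v=Gw+d\,,\qquad w=\phi(v)
\end{align}
is well-posed.
In the \emph{general case} $\phi$ ranges over all functions with $\phi(0)=0$ and \eqref{eq:slope}, and we set $\beta=\infty$.
In the \emph{odd case} it ranges over the odd ones, and we set $\beta=1$.
The plant is \emph{robustly stable} if the $L^2$-gain of $d\mapsto v$ is bounded uniformly in $\phi$.
A \emph{periodic solution} is a continuous periodic $v$ with $v=G\phi(v)$.
A nonzero periodic solution excludes robust stability, because its restriction to $t\geq0$ solves \eqref{eq:loop} with a free response $d\in L^2$ of $G$.

The set $\MM$ of OZF multipliers consists of the functions
\[
M(\omega)=1-\int_\TT h(t)e^{-i\omega t}\,dt\,,\qquad h\text{ real},\quad\norm{h}_{L^1}<1\,,
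\]
where $h\geq0$ is required in the general case.
They are continuous on $\Ob$, and $\MM$ is convex and closed under complex conjugation.

\begin{theorem}[OZF stability test \cite{zf,wb,mr}]
\label{thm:ozf}
If some $M\in\MM$ satisfies $\Re(MH)>0$ on $\Ob$, then $G$ is robustly stable.
\end{theorem}

If $H$ vanishes somewhere on $\Ob$, then the test fails and $\phi(v)=\kappa v$ already destroys stability. We exclude this trivial case in Sections~\ref{sec:exact} and~\ref{sec:proof}.

\subsection{Phase uncertainty}
Let $\WW_\theta$ be the set of stable $W$ with $W(\omega)\in S_\theta$ for all $\omega\in\Ob$.
By the minimum principle for $\Re W$, such a filter has $W(\infty)>0$ and a stable inverse, which also belongs to $\WW_\theta$.
The perturbed plant $G_W$ is defined by
\[
1-\kappa G_W=W\,(1-\kappa G)\,.
\]
It is stable and its loop is well-posed. Seen from the critical point $1/\kappa$, the Nyquist curves of $G$ and $G_W$ differ in direction by at most $\theta$ at every frequency.
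For monotone relations ($\kappa=\infty$, $G(\infty)<0$), the substitution $v\mapsto v+w$ gives the plant $G+1$ and slope bound $1$. Then $H=-G$, and the perturbation replaces $G$ by $GW$.

Finally, let
\[
\sat(v)=\max\{-\beta,\min\{v,1\}\}\,,\qquad\dz(v)=v-\sat(v)\,.
\]
We call a function $\psi$ \emph{saturating} if it is admissible for the slope bound $1$, $0<\sup\psi<\infty$ and $\inf\psi=-\beta\sup\psi$.
We call $\phi$ a \emph{test nonlinearity} if $\phi/\kappa$ or $\operatorname{id}-\phi/\kappa$ is saturating.
Examples are $\kappa\sat$ and $\kappa\dz$. In the odd case, every bounded nonzero admissible function is an example, such as $\kappa\tanh$.

\section{Exactness under phase uncertainty}
\label{sec:exact}

\subsection{Filters with narrow peaks}
A causal filter can have high gain peaks and almost no phase. We use a classical polynomial that goes back to Fej\'er (see \cite{zygmund}),
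\[
q_n(\zeta)=\frac1{\ell_n}\sum_{k=1}^n\frac{\zeta^k}{k}\,,\qquad\ell_n=\sum_{k=1}^n\frac1k\,.
\]
Let $F=-F$ be a nonempty finite subset of $\Omega_T$. Call $p\in\mathbb{C}^F$ \emph{symmetric} if $p_{-\omega}=\overline{p_\omega}$. For such $p$ put
\[
V_{n,p}=1+\sum_{\omega\in F}(p_\omega-1)\,q_n(\zeta_\omega)\,,
\]
where $\zeta_\omega=e^{i\omega}/z$ in discrete time and $\zeta_\omega=1/(1+s-i\omega)$ in continuous time.
This filter is real-rational and stable, with $V_{n,p}(\infty)=1$.

\begin{lemma}
\label{lem:peak}
As $n\to\infty$, the following hold uniformly for $p$ in bounded sets.
\begin{enumerate}
\item[(i)] $V_{n,p}(\omega)\to p_\omega$ for $\omega\in F$.
\item[(ii)] $\sup_{\xi\in\Omega_T\setminus F}(1+|\xi|)\,|V_{n,p}(\xi)-1|\to0$, where $|\xi|\leq\pi$ in discrete time, and $\norm{V_{n,p}-1}_2\to0$.
\item[(iii)] All values of $V_{n,p}$ on $\Ob$ lie within $o(1)$ of the union of the segments $[1,p_\omega]$.
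\end{enumerate}
\end{lemma}

\begin{proof}
Let $|\zeta|\leq1$ and $\zeta\neq1$. Summation by parts gives
\begin{align}
\label{eq:abel}
\Bigl|\sum_{k=m+1}^n\frac{\zeta^k}k\Bigr|\leq\frac{2|\zeta|}{(m+1)|1-\zeta|}\,.
\end{align}
Take $m=0$. At the frequency $\xi$, the term $q_n(\zeta_\omega)$ is then bounded by $2/(\ell_n|e^{i\xi}-e^{i\omega}|)$ in discrete time and by $2/(\ell_n|\xi-\omega|)$ in continuous time.
Together with $|q_n|\leq1=q_n(1)$ and $\ell_n\to\infty$, this proves (i) and (ii).
It also shows that at each frequency all terms of the sum but one are $O(1/\ell_n)$.

Now take $m=\min\{n,\lfloor1/|1-\zeta|\rfloor\}$. Since $|\zeta^k-1|\leq k|1-\zeta|$, the first $m$ terms of $\ell_nq_n(\zeta)$ add up to $\ell_m$ with an error of at most $1$. By \eqref{eq:abel} the others contribute at most $2$.
Hence $q_n(\zeta)$ lies within $3/\ell_n$ of $[0,1]$, which proves (iii).
\end{proof}

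\subsection{An elementary example}
The mechanism is already visible for the plant of \cite{kh}.

\begin{example}
\label{ex:main}
In the general case, let
\[
G(z)=\frac{1.1z+0.6}{z^2+1.8z+0.9}\,,\qquad\kappa=2\,.
\]
According to \cite{kh}, this plant is robustly stable and has no OZF multiplier.
At $\omega=0,\,2\pi/5,\,4\pi/5$ the values of $-H$ are, to three decimals,
\[
-0.081\,,\qquad0.056-0.520i\,,\qquad2.882-3.551i\,.
\]
Take $W=V_{n,p}$ with $F=\{\pm2\pi/5\}$ and $p_{\pm2\pi/5}=4$. Let $b$ be the indicator function of $5\Z$ and put $a=-WHb$.
As $n\to\infty$, the vector $(a(0),\ldots,a(4))$ tends to approximately
\[
(1.23,\ 0.71,\ -0.59,\ 1.13,\ -2.55)\,.
\]
Its first entry is positive and strictly the largest. So for large $n$ the signal $v=(a+b)/a(0)$ satisfies $\dz(v)=b/a(0)$, and it is a periodic solution for $G_W$ and $\phi=2\dz$.
By Lemma~\ref{lem:peak}, the Nyquist curve of $W$ is as close to the real interval $[1,4]$ as we wish.
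\end{example}

\subsection{The general result}
For $\theta=0$, condition (a) below is the OZF test.

\begin{theorem}
\label{thm:main}
Consider discrete or continuous time, and the general or the odd case. Let $0\leq\theta<\pi/2$ and fix a test nonlinearity $\phi$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some $M\in\MM$ satisfies $|\arg(MH)|<\pi/2-\theta$ on $\Ob$.
\item[(b)] There is $\theta'\in(\theta,\pi/2)$ such that $G_W$ is robustly stable for all $W\in\WW_{\theta'}$.
\item[(c)] There is $\theta'\in(\theta,\pi/2)$ such that for no $W\in\WW_{\theta'}$ the loop of $G_W$ and $\phi$ has a nonzero periodic solution.
\end{enumerate}
If (a) fails and $\phi$ is $\kappa\sat$ or $\kappa\dz$, then for every $\theta'\in(\theta,\pi/2)$ the filter that violates (c) can be chosen with $W(\infty)=1$ and $\norm{W-1}_2$ arbitrarily small.
\end{theorem}

The proof is given in Section~\ref{sec:proof}. Define the \emph{phase margin} $\theta_*$ as the supremum of all $\theta<\pi/2$ such that $G_W$ is robustly stable for every $W\in\WW_\theta$, with $\sup\emptyset=0$.
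Condition (b) says that $\theta<\theta_*$, so we obtain the following formula.

\begin{corollary}
\label{cor:margin}
It holds that
\[
\theta_*=\max\Bigl\{0,\ \frac\pi2-\inf_{M\in\MM}\ \max_{\omega\in\Ob}|\arg(M(\omega)H(\omega))|\Bigr\}\,.
\]
In particular, the OZF test succeeds if and only if $\theta_*>0$.
\end{corollary}

Suppose that a sufficient stability criterion depends only on $\arg H$ and continues to hold under uniformly small changes of $\arg H$. Every plant that it accepts has $\theta_*>0$, and hence has an OZF multiplier.

\begin{remark}
\label{rem:gain}
Robust stability is preserved under perturbations of small $H^\infty$-norm, by the small-gain theorem. For the plant of Example~\ref{ex:main}, a destabilizing $W$ therefore cannot be uniformly close to $1$.
In this sense the last statement of Theorem~\ref{thm:main} cannot be improved from the $L^2$-norm to the supremum norm.
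\end{remark}

\section{Construction of periodic solutions}
\label{sec:proof}

Fix $0\leq\theta<\theta'<\pi/2$. In the next two lemmas, $K$ is a real-rational function, not necessarily stable, without zeros or poles on $\Ob$ and with $K(\infty)=1$. We assume that
\begin{align}
\label{eq:infeasible}
\text{no }M\in\MM\text{ satisfies }|\arg(MK)|<\pi/2-\theta\text{ on }\Ob\,.
\end{align}

\subsection{A waveform from duality}

\begin{lemma}
\label{lem:wave}
There are a period $T$, a finite set $F=-F\subseteq\Omega_T$ and a real signal $y(t)=\sum_{\omega\in F}y_\omega e^{i\omega t}$ with $\max y=1$ and $\min y>-\beta$, such that
\begin{align}
\label{eq:wave}
-\frac{y_\omega e^{i\omega\tau}}{K(\omega)}\in\inter S_{\theta'}\quad\text{for all }\omega\in F\text{ and all }\tau\in\TT\text{ with }y(\tau)=1\,.
\end{align}
In discrete time $F=\Omega_T$, and in continuous time $y$ is not constant.
\end{lemma}

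\begin{proof}
\emph{Step 1: separation.}
The pairs $(\Re(e^{i\theta}MK),\Re(e^{-i\theta}MK))$ with $M\in\MM$ form a convex subset of $C(\Ob)^2$. By \eqref{eq:infeasible} it misses the open cone of strictly positive pairs.
The theorems of Hahn--Banach and Riesz give finite nonnegative measures $\mu_\pm$ on $\Ob$, not both zero, such that $\mu=e^{i\theta}\mu_++e^{-i\theta}\mu_-$ satisfies
\[
\Re\int MK\,d\mu\leq0\quad\text{for all }M\in\MM\,.
\]
Since $M(-\omega)K(-\omega)=\overline{M(\omega)K(\omega)}$, we may symmetrize and assume that $\mu_-$ is the reflection of $\mu_+$.
Let $\nu$ be the restriction of $-K\mu$ to $\Omega$, and let $g(t)=\int e^{i\omega t}\,d\nu(\omega)$, which is real and continuous.
Let $m=\mu(\Ob\setminus\Omega)\geq0$. The inequality becomes
\[
\int h(t)g(-t)\,dt\leq g(0)-m
\]
for all admissible $h$.
Letting $h$ approach a unit point mass gives $g(t)\leq g(0)-m$ for all $t$. Hence $m=0$, and so $\nu\neq0$.
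Taking also $h=0$ and, in the odd case, negative point masses, we obtain
\begin{align}
\label{eq:peak}
g(0)\geq0\,,\qquad g\leq g(0)\,,\qquad\text{and }|g|\leq g(0)\text{ in the odd case}\,.
\end{align}

\emph{Step 2: smoothing.}
Choose $\varepsilon>0$ with $\theta_1:=\theta+\varepsilon+\arcsin\varepsilon<\theta'$.
Let $k=k_0*k_0$, where $k_0$ is a smooth even probability density. We take its support so small that $K(\omega')/K(\omega)\in S_\varepsilon$ whenever $k(\omega-\omega')\neq0$.
The function $\chi(t)=\int e^{i\omega t}k(\omega)\,d\omega$ decays rapidly, and for some $c>0$
\[
0\leq\chi(t)\leq1-c\min\{t^2,1\}\,.
\]
The measure $\nu+\varepsilon|\nu|$ has positive total mass, and its transform also satisfies \eqref{eq:peak}.
Let $f$ be the smooth function $k*(\nu+\varepsilon|\nu|)$, normalized to have integral one, and put $g_1(t)=\int e^{i\omega t}f(\omega)\,d\omega$. Then
\begin{align}
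\label{eq:g1}
g_1(0)=1\,,\qquad g_1\leq\chi\,,\qquad\text{and }|g_1|\leq\chi\text{ in the odd case}\,.
\end{align}
In particular $\inf g_1>-\beta$.
Adding $\varepsilon|\nu|$ changes the phase of $\nu$ by at most $\arcsin\varepsilon$. Since sectors are convex, it follows that $-f/K$ takes values in $S_{\theta_1}\cup\{0\}$.

We now replace $f$ by a nearby smooth function $f_2$ with transform $g_2$, and periodize. By Poisson summation,
\[
Y(t):=\sum_{n\in\Z}g_2(t+nT)=\frac{2\pi}T\sum_{\omega\in\Omega_T}f_2(\omega)e^{i\omega t}\,.
\]
We will take $y=Y/\max Y$ and $F=\{\omega\in\Omega_T\mid f_2(\omega)\neq0\}$.

\emph{Step 3: discrete time.}
Put $f_2=f-\varepsilon'K$ with $\varepsilon'>0$. Then $-f_2/K\in S_{\theta_1}$ everywhere, so $F=\Omega_T$.
The Fourier coefficients of $f$ and $K$ are summable. For small $\varepsilon'$ and large $T$, the difference $Y-g_1$ is therefore uniformly small on $|t|\leq T/2$.
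By \eqref{eq:g1}, $Y$ attains its maximum only on $T\Z$, this maximum is positive, and $\min Y>-\beta\max Y$. This proves the lemma in discrete time.

\emph{Step 4: continuous time.}
We first show that $\nu$ has a finite second moment.
Since $K(\omega)\to1$ and $\theta<\pi/2$, there are $\omega_0,c'>0$ with $\Re\nu\leq-c'|\nu|$ on $\{|\omega|>\omega_0\}$. By \eqref{eq:peak},
\[
0\leq\int(1-\cos\omega t)\,d\Re\nu\leq\frac{\omega_0^2t^2}2|\nu|(\R)-c'\int_{|\omega|>\omega_0}(1-\cos\omega t)\,d|\nu|\,.
\]
Dividing by $t^2$ and applying Fatou's lemma as $t\to0$ gives $\int\omega^2\,d|\nu|<\infty$. Hence $\int\omega^2|f|\,d\omega<\infty$.

Let $f_2$ be $f$ times a smooth even cutoff with values in $[0,1]$ that equals $1$ on $[-L/2,L/2]$ and vanishes outside $[-L,L]$.
Then $\norm{g_2-g_1}_\infty=o(L^{-2})$ as $L\to\infty$.
Since $g_2$ decays rapidly, we can choose $T=T(L)\geq4$ such that $|Y-g_1|\leq e_L=o(L^{-2})$ on $[-T/2,T/2]$.
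By \eqref{eq:g1}, every maximizer $\tau$ of $Y$ in this interval satisfies $c\min\{\tau^2,1\}\leq2e_L$.
For large $L$ we thus have $L|\tau|<\theta'-\theta_1$, which gives \eqref{eq:wave} because $F\subseteq[-L,L]$.
Moreover $Y$ is then not constant, $\max Y>0$ and $\min Y>-\beta\max Y$.
\end{proof}

\subsection{Closing the loop}
We now let the tip of $y$ cross the threshold of the deadzone. The resulting pulses are short, so their harmonics in $F$ have known phases, and their other harmonics have little effect on the loop.

\begin{lemma}
\label{lem:close}
Let $J_n:\R\to\R$ be continuous functions that converge to $\dz$ locally uniformly.
For all large $n$ there are $V_n\in\WW_{\theta'}$ with $V_n(\infty)=1$ and a continuous periodic $x\neq0$ such that
\begin{align}
\label{eq:fixed}
x=(1-KV_n)\,J_n(x)\,.
\end{align}
Moreover $\norm{V_n-1}_2\to0$, and $|V_n|$ is bounded away from zero on $\Ob$ uniformly in $n$.
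\end{lemma}

\begin{proof}
Take $T,F,y$ from Lemma~\ref{lem:wave}. For a filter $V$, let $R_V$ be the operator on $T$-periodic signals that multiplies $b_\omega$ by $1-K(\omega)V(\omega)$ if $\omega\notin F$ and by $0$ if $\omega\in F$.
In discrete time $R_V=0$, and we put $C=0$.
In continuous time $1-K(\omega)=O(1/|\omega|)$, so the Cauchy--Schwarz inequality gives a constant $C$ with
\[
\norm{R_1b}_\infty\leq C\norm{b}_2\,.
\]
By Lemma~\ref{lem:peak}(ii), $R_{V_{n,p}}\to R_1$ in the operator norm from $L^2$ to $L^\infty$, uniformly for bounded $p$.

We look for $x=(1+\eta)y+r$ with small $\eta>0$. Put $b=J_n(x)$. Comparing Fourier coefficients shows that \eqref{eq:fixed} holds for the filter $V$ if
\begin{align}
\label{eq:two}
r=R_Vb\,,\qquad V(\omega)=P_\omega(b):=\frac1{K(\omega)}\Bigl(1-\frac{(1+\eta)y_\omega}{b_\omega}\Bigr)\quad(\omega\in F)\,.
\end{align}

\emph{Step 1: the limiting problem.}
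As $\eta\downarrow0$, the sets $I_\eta=\{t\mid(1+\eta)y(t)\geq1-\eta\}$ shrink to the set of maximizers of $y$.
Let $m_\eta$ be the fraction of a period that $I_\eta$ occupies. In continuous time $m_\eta\to0$, because $y$ is a nonconstant trigonometric polynomial.
So in both cases $C\sqrt{m_\eta}\leq1/4$ for small $\eta$.

Let $r$ be continuous and $T$-periodic with $\norm{r}_\infty\leq\eta/2$. For small $\eta$ we have $(1+\eta)y+r>-\beta$. Then
\[
b[r]:=\dz\bigl((1+\eta)y+r\bigr)
\]
is nonzero, takes values in $[0,3\eta/2]$ and vanishes outside $I_\eta$. Therefore
\begin{align}
\label{eq:contraction}
\norm{R_1b[r]}_\infty\leq\tfrac38\eta\,,\qquad\norm{R_1b[r]-R_1b[r']}_\infty\leq\tfrac14\norm{r-r'}_\infty\,.
\end{align}
Let $r^0$ be the fixed point of this contraction, and put $b^0=b[r^0]$.

\emph{Step 2: the required filter values.}
By \eqref{eq:wave} and continuity, there is a compact convex set $Q\subseteq\inter S_{\theta'}$ that contains $-K(\omega)e^{-i\omega t}/y_\omega$ for all $\omega\in F$, $t\in I_\eta$ and all small $\eta$.
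Let $\bar b\in(0,3\eta/2]$ be the mean of $b^0$. Averaging with the weight $b^0\geq0$ gives
\[
-K(\omega)b^0_\omega/y_\omega\in\bar b\,Q\,.
\]
Thus $b^0_\omega\neq0$, and $\bar bP_\omega(b^0)$ lies within $O(\eta)$ of the compact set $\{1/q\mid q\in Q\}\subseteq\inter S_{\theta'}$.
We fix $\eta$ so small that all coordinates of $p^0=P(b^0)$ lie in $\inter S_{\theta'}$.

\emph{Step 3: the exact problem.}
Let $\mathcal P$ be a closed ball of symmetric vectors around $p^0$, of radius $\rho'>0$, all of whose coordinates lie in $\inter S_{\theta'}$.
Choose $0<\rho\leq\eta/8$ such that $P(b)$ is defined and within $\rho'/2$ of $p^0$ whenever $\norm{b-b^0}_\infty\leq2\rho$.
Let $\mathcal R$ be the closed ball of radius $\rho$ around $r^0$ in the space of continuous $T$-periodic signals. Its elements satisfy $\norm r_\infty\leq\eta/2$.
On $\mathcal R\times\mathcal P$ consider the map
\[
(r,p)\mapsto\bigl(R_{V_{n,p}}b,\ p+P(b)-V_{n,p}|_F\bigr)\,,\qquad b=J_n\bigl((1+\eta)y+r\bigr)\,.
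\]
As $n\to\infty$, we have $\norm{b-b[r]}_\infty\to0$ uniformly on $\mathcal R$, while $\norm{b[r]-b^0}_\infty\leq\rho$.
By \eqref{eq:contraction}, the first component lies within $\rho/4+o(1)$ of $r^0$. By Lemma~\ref{lem:peak}(i), the second lies within $\rho'/2+o(1)$ of $p^0$.
So for large $n$ this is a continuous self-map of $\mathcal R\times\mathcal P$.
Its image is relatively compact: in continuous time the symbols of $R_{V_{n,p}}$ are $O(1/|\omega|)$ uniformly in $p$, so the tails of the Fourier series of $R_{V_{n,p}}b$ are uniformly small.

Schauder's theorem gives a fixed point $(r,p)$, which solves \eqref{eq:two} with $V_n=V_{n,p}$. We have $x\neq0$ since $x_\omega=(1+\eta)y_\omega\neq0$ on $F$.
By Lemma~\ref{lem:peak}(iii), the values of $V_n$ lie within $o(1)$ of a fixed compact subset of $\inter S_{\theta'}$, namely the convex hull of $1$ and all coordinates of points of $\mathcal P$.
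Together with Lemma~\ref{lem:peak}(ii), this proves the remaining claims.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
If (a) holds, then by compactness it also holds for some $\theta'>\theta$. For $W\in\WW_{\theta'}$ we get $\Re(MWH)>0$ on $\Ob$, and Theorem~\ref{thm:ozf} gives (b). Clearly (b) implies (c).

Now suppose that (a) fails, and let $\theta'\in(\theta,\pi/2)$ be arbitrary.
Since $\MM$ is closed under conjugation, \eqref{eq:infeasible} holds both for $K=H/H(\infty)$ and for $K=H(\infty)/H$.
Write $\phi=\kappa\psi$ or $\phi=\kappa(\operatorname{id}-\psi)$ with $\psi$ saturating. After scaling all signals we may assume $\sup\psi=1$.

For $n\geq1$ the map
\[
v\mapsto x=\psi(v)+\frac{v-\psi(v)}n
\]
has slopes in $[1/n,1]$ and is a homeomorphism of $\R$. Define $J_n(x)=(v-\psi(v))/n$. Both summands are nondecreasing in $v$, so $J_n$ is $1$-Lipschitz.
For fixed $x\in(-\beta,1)$, the value $\psi(v)$ lies between $0$ and $x$. So $v$ stays bounded as $n\to\infty$, and $J_n(x)\to0$.
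For $x>1$ we have $v\geq n(x-1)$, so $\psi(v)\to1$ and $J_n(x)\to x-1$. The range $x<-1$ in the odd case is symmetric.
Thus $J_n\to\dz$ locally uniformly.

Apply Lemma~\ref{lem:close} with a large $n$. Put $V=V_n$, $\Lambda=n$, $b=J_n(x)$ and $a=x-b$, and let $v$ be the signal that corresponds to $x$. Then $v\neq0$ and
\begin{align}
\label{eq:ab}
a=-KVb\,,\qquad\psi(v)=a\,,\qquad v-\psi(v)=\Lambda b\,.
\end{align}
If $\phi=\kappa\psi$, we use $K=H(\infty)/H$ and $W=\Lambda/(H(\infty)V)$. Then $WHa=-\Lambda b$, and
\[
G_W\phi(v)=(1-WH)a=a+\Lambda b=v\,.
\]
If $\phi=\kappa(\operatorname{id}-\psi)$, we use $K=H/H(\infty)$ and $W=V/(\Lambda H(\infty))$. Then $WH\Lambda b=-a$, and
\[
G_W\phi(v)=(1-WH)\Lambda b=\Lambda b+a=v\,.
\]
In both cases $W\in\WW_{\theta'}$, so (c) fails.

If $\psi=\sat$, we may instead take $J_n=\dz$. Then \eqref{eq:ab} holds with $v=a+\Lambda b$ for every $\Lambda>0$.
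Choosing $\Lambda=H(\infty)^{\pm1}$ gives $W=1/V_n$ or $W=V_n$, and the last statement of the theorem follows from Lemma~\ref{lem:close}.\qed

\section{Complexity of the stability test}
\label{sec:hard}

In this section we consider discrete time and the general case. We build plants for which either a multiplier with two taps exists or a pulse train oscillates, and for which it is hard to tell which.
The encoding of Boolean vectors by residues and roots of unity is in the spirit of Plaisted \cite{plaisted}.

\begin{theorem}
\label{thm:hard}
From an instance of \textsc{Subset Sum} and an integer $\bar\kappa\geq1$ one can compute in polynomial time a stable, strictly proper $G$ with rational coefficients and the following properties.
\begin{enumerate}
\item[(i)] If the instance is solvable, the OZF test succeeds for $\kappa=\bar\kappa$.
\item[(ii)] Otherwise the loop with $\phi(v)=\max\{v-1,0\}$ has a nonzero periodic solution.
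\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: encoding.}
The instance asks whether some of the positive integers $a_1,\ldots,a_{m-1}$ add up to a positive integer $a_m$. We may assume that the sum of all of them differs from $a_m$.
Put $\alpha=(2a_1,\ldots,2a_{m-1},1-2a_m)$. Then $\alpha\cdot u\neq0$ for all nonzero $u\in\{0,1\}^m$, and $\alpha\cdot\boldsymbol1\neq1$. The instance is solvable if and only if $\alpha\cdot u=1$ for some $u\in\{0,1\}^m$.

Let $\delta=1/(10\norm\alpha_1)$. The integers $N_j=1+j\cdot m!\cdot5m/\delta$, $j=1,\ldots,m$, are pairwise coprime. Let $N$ be their product, and let $c_j$ be an integer nearest to $\delta\alpha_jN_j$. Define
\[
\omega_0=2\pi\sum_{j=1}^m\frac{c_j}{N_j}\,,\quad\vartheta_0=\frac{3\pi\delta}2\,,\qquad\omega_j=\frac{2\pi}{N_j}\,,\quad\vartheta_j=\frac\pi{N_j}\quad(j\geq1)\,.
\]
Call $t\in\Z$ \emph{binary} if its residues $u_j$ modulo $N_j$ all lie in $\{0,1\}$. Every $u\in\{0,1\}^m$ occurs, by the Chinese remainder theorem. For binary $t$,
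\[
\omega_0t\equiv2\pi\delta(\alpha\cdot u+e)\pmod{2\pi}\,,\qquad|e|\leq1/10\,.
\]
The case $t=1$ shows that the nodes $\pm\omega_0,\ldots,\pm\omega_m$ are distinct nonzero elements of $\Omega_N$. Put
\[
f_j(t)=\Re\bigl(e^{-i\vartheta_j}(1-e^{i\omega_jt})\bigr)=2\sin\frac{\omega_jt}2\,\sin\Bigl(\frac{\omega_jt}2-\vartheta_j\Bigr)\,.
\]
Then $|f_j|\leq2$, and the bound $|\sin\pi s|\geq2|s|$ for $|s|\leq1/2$ gives two facts.
\begin{itemize}
\item For $j\geq1$, we have $f_j(t)=0$ if $t\equiv0,1\pmod{N_j}$, and $f_j(t)\geq8/N^2$ otherwise.
\item For binary $t\notin N\Z$, we have $f_0(t)\leq-2\delta^2$ if $\alpha\cdot u=1$, and $f_0(t)\geq2\delta^2$ otherwise.
\end{itemize}

\emph{Step 2: the plant.}
Put $A_0=N/\delta^2$, $A_j=N^2A_0$ for $j\geq1$, and $\gamma=1/(10\sum_jA_j)$. For $0<\sigma\leq\gamma/2$ define
\[
\lambda_j=e^{i\omega_j}\bigl(1-\sigma(\gamma-i)\bigr)\,,\qquad L_j(z)=\frac{\sigma e^{i\omega_j}}{z-\lambda_j}\,.
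\]
Let $G$ be the sum of $-i\sum_jA_je^{-i\vartheta_j}L_j$ and the same function with conjugated coefficients.
Below, $C$ denotes varying positive numbers that do not depend on $\sigma$ and are at most $2^{\pi_0(\text{input length})}$ for a fixed polynomial $\pi_0$.
We have $1-|\lambda_j|\geq\sigma\gamma/2$, so $G$ is stable. At its own node $L_j$ equals $1/(\gamma-i)$, which is within $\gamma$ of $i$. On $|z|=1$,
\begin{align}
\label{eq:L}
|L_j|\leq C\,,\qquad|z-e^{i\omega_j}|\,|L_j|\leq C\sigma\,,\qquad\Re L_j\geq-C\sigma\,.
\end{align}
The last bound holds because $L_j$ differs from $\sigma\lambda_j/(z-\lambda_j)$ by at most $4\sigma/\gamma$, and $\Re(\lambda_j/(z-\lambda_j))\geq-1/2$.

\emph{Step 3: unsolvable instances.}
Let $b$ be the indicator function of $N\Z$ and put $x=Gb$. By \eqref{eq:L}, if $\sigma\leq1/C$ then
\[
\Bigl|x(t)-\frac2N\sum_jA_j\cos(\omega_jt-\vartheta_j)\Bigr|\leq\frac12\quad\text{for all }t\,.
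\]
For $t\notin N\Z$, the two facts above give $\sum_jA_jf_j(t)\geq2N$, whether or not $t$ is binary. Hence $x(0)-x(t)\geq3$. Also $x(0)\geq2$.
With $\tau=x(0)-1>0$ we get $\max\{x-\tau,0\}=b$, so $x/\tau$ is a periodic solution.

\emph{Step 4: solvable instances.}
Let $0<k<N$ be binary with $\alpha\cdot u=1$, and put
\[
M_0(\omega)=f_0(1)\,(1-e^{i\omega k})-f_0(k)\,(1-e^{i\omega})\,.
\]
Both weights $f_0(1)$ and $-f_0(k)$ lie in $[2\delta^2,2]$. So for $\eta>0$, the function $M=\eta+M_0$ is a positive multiple of an element of $\MM$.
For every $j$,
\[
\Re\bigl(e^{-i\vartheta_j}M_0(\omega_j)\bigr)=f_0(1)f_j(k)-f_0(k)f_j(1)=0\,.
\]
Thus $ie^{-i\vartheta_j}M_0(\omega_j)$ is real. It is nonnegative, because $\Re M_0\geq0$ and $\sin\vartheta_j>0$.
Since $|M_0(\omega)-M_0(\omega_j)|\leq4N|e^{i\omega}-e^{i\omega_j}|$, the bounds \eqref{eq:L} give $\Re(-M_0G)\geq-C\sigma$. Therefore
\[
\Re\bigl(M(1-\bar\kappa G)\bigr)\geq\eta+\Re M_0-\eta\bar\kappa|G|-C\sigma\,.
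\]
Within distance $1/N$ of a node we have $\Re M_0\geq2\delta^2(1-\cos\omega)\geq1/C$ and $|G|\leq C$. We can thus choose $\eta=1/C$, independently of $\sigma$ and $k$, such that $\eta\bar\kappa|G|\leq\Re M_0$ there.
At all other frequencies $|G|\leq C\sigma$. Hence $\Re(M(1-\bar\kappa G))\geq\eta-C\sigma\geq\eta/2$ everywhere, if $\sigma$ is small enough.

\emph{Step 5: rounding.}
A single $\sigma$ with polynomially many bits serves in Steps 3 and 4. With this $\sigma$ fixed, the inequalities that are needed in both steps survive a change of $G$ by $2^{-\mathrm{poly}}$ in the supremum norm.
As $1-|\lambda_j|\geq\sigma\gamma/2$, it suffices to round the poles and residues, in conjugate pairs, to polynomially many bits. This can be done in polynomial time.
\end{proof}

Let $\kappa_{\mathrm{OZF}}\leq\kappa_{\mathrm{AS}}$ be the suprema of the slopes for which the OZF test succeeds and for which $G$ is robustly stable, respectively.
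In case (i) both are at least $\bar\kappa$, and in case (ii) both are at most $1$. Since \textsc{Subset Sum} is NP-complete \cite{karp}, we obtain the following.

\begin{corollary}
For discrete-time plants with rational coefficients, it is NP-hard to decide the OZF test, or any sufficient stability test that succeeds whenever the OZF test does.
It is also NP-hard to approximate $\kappa_{\mathrm{OZF}}$ or $\kappa_{\mathrm{AS}}$ within any constant factor.
\end{corollary}

The plants in the reduction have exponentially small damping, so this does not conflict with the good performance of FIR searches on common examples \cite{fir}.

\section{Conclusion}

The OZF test decides whether a scalar Lur'e loop is stable with a positive phase margin, in both time domains, and the best multiplier gives the exact value of that margin.
A less conservative test, such as the one in \cite{kh}, must therefore use the gain of the return difference or give up all tolerance to phase errors.
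We have not bounded the order or the peak gain of the destabilizing filter, and we have proved hardness only in discrete time and for plants of growing order. These questions remain open, as does a version of Theorem~\ref{thm:main} for several nonlinearities.

\end{document}
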